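# Convergent self-consistent iterations for fluctuations in binary atomic condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the self-consistent Hartree-Fock-Bogoliubov-Popov equations of a trapped two-component condensate in quasi-two dimensions, with all quasiparticle modes retained. Let $N$ be the atom number, and let $N$ times the couplings stay bounded. For miscible couplings a solution exists for every $N$ at low temperature. For large $N$ there is at most one at any temperature, and an undamped iteration finds it from any start, reducing the error by a factor $O(N^{-1/2}\log N)$ per step. The same rate holds near a nondegenerate phase-separated state. For a side-by-side state in an isotropic trap, the sign of an explicit integral $\gamma$ decides whether a stable symmetric solution exists nearby. When it does, the rotational Goldstone mode acquires an energy $E$ with $E^3\tanh(E/2T)\simeq\gamma/4N$, and it dominates the local non-condensate density. A new implicit step then converges with factor $O(N^{-1/4})$, while under-relaxation is asymptotically limited to $1/5$ at best.

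**METHOD SUMMARY**

*Nature of problem:* Determine the condensate and non-condensate densities of a binary mixture self-consistently at fixed atom numbers, with a bound on the error.

*Solution method:* Undamped fixed-point iteration, supplemented by one scalar equation when rotational symmetry is broken. Each step needs one condensate solution and one Bogoliubov-de Gennes diagonalisation.

*Restrictions:* The constants depend on $N$ times the couplings and are not evaluated. The phase-separated results are local and assume nondegeneracy of the zero-temperature state. Spatial discretisation errors are not analysed. No computations are reported.

## 1. Introduction

The Hartree-Fock-Bogoliubov theory in the Popov approximation (HFB-Popov) couples a condensate to a static cloud of quasiparticles [2,3]. It is a standard tool for trapped gases at finite temperature, including quasi-2D gases [4] and mixtures [5]. The FACt toolbox of Roy, Pal, Gautam, Angom and Muruganandam [1] solves these equations for two species. It diagonalises the Bogoliubov-de Gennes (BdG) matrix, sums up to about 250 modes, and iterates with successive under-relaxation (SUR) [6] at relaxation parameter $0.1$. Its authors report converged results for $T\ll T_c$, and observe that the thermal iteration is slow or divergent without relaxation.

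The linear step has since advanced considerably. There are finite element codes [7] and structure-preserving spectral solvers [8,9], all of which take the condensate as given. The self-consistent loop is still run with empirical relaxation [10]. Rigorous results exist for related variational models, such as the Hartree theory of trapped bosons [11] and the Bogoliubov functional of the uniform gas [12]. They do not cover HFB-Popov, and we know of no existence, uniqueness or convergence theorem for the equations of FACt.

In the present work we prove such theorems, in the continuum and for temperatures up to the order of $T_c$. Theorem 1 treats miscible couplings globally. Theorem 2 treats nondegenerate phase-separated states. Theorem 3 treats side-by-side states in isotropic traps, which have an additional Goldstone mode [13]. In each case where a solution exists, an accuracy of any fixed power of $1/N$ takes a number of diagonalisations independent of $N$.

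Two ingredients have precedents. Contour integrals were used by Levitt [14] to analyse self-consistent iterations for fermions. The lifting of a low mode by the mean field of its own population is known from Popov calculations for vortices [15,16].

## 2. Finite temperature equations for the binary condensate

### 2.1 Condensate and quasiparticles

We set $\hbar=k_B=1$. Species $i=1,2$ has $N_i$ atoms and the one-body Hamiltonian
$$h_i=-\frac{\nabla^2}{2m_i}+\frac{m_i}{2}\left(\omega_{ix}^2x^2+\omega_{iy}^2y^2\right).$$
The couplings are $U_{ij}=U_{ji}\ge0$. We choose a scale $N\ge N_1+N_2$, normally equal to this sum, and put $g_{ij}=NU_{ij}$. The couplings are called *miscible* if $g_{12}^2\le g_{11}g_{22}$.

The unknown is the scaled non-condensate density $r_i=\tilde n_i/N$. It determines the condensate fractions and a mean field,
$$\nu_i=\max\Big\{\frac{N_i}{N}-\int r_i,\ 0\Big\},\qquad W=\begin{pmatrix}2g_{11}&g_{12}\\ g_{12}&2g_{22}\end{pmatrix}r. \tag{1}$$
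The condensate wave functions are $\sqrt N\psi_i$, where $\psi_i=\sqrt{\nu_i}\,\varphi_i$, $\varphi_i>0$, $\|\varphi_i\|_2=1$, and
$$A_i\varphi_i=0,\qquad A_i=h_i+V_i-\mu_i,\qquad V_i=W_i+\sum_jg_{ij}\nu_j\varphi_j^2 . \tag{2}$$
Let $A=A_1\oplus A_2$, $K_{ij}=g_{ij}\psi_i\psi_j$ and $B=A+2K$. The BdG equations for $w=(u,v)$ are
$$\mathcal Mw=E\tau w,\qquad \mathcal M=(A\oplus A)+\mathcal K,\qquad \mathcal K=\begin{pmatrix}K&-K\\-K&K\end{pmatrix},\qquad \tau=1\oplus(-1), \tag{3}$$
with $\|u\|_2^2-\|v\|_2^2=1$. For $p=u+v$ and $q=u-v$ they read $Ap=Eq$ and $Bq=Ep$.

Let $P$ project onto the span of $(\varphi_1,0)$ and $(0,\varphi_2)$, and let $Q=1-P$. The condensate is *stable* if $B_\perp=QBQ$ is positive definite on the range of $Q$. A stable condensate produces the density
$$\tilde n_i=\sum_{E_j>0}\left[(u_{ij}^2+v_{ij}^2)f(E_j)+v_{ij}^2\right],\qquad f(E)=\frac1{e^{E/T}-1}, \tag{4}$$
with $f=0$ at $T=0$. These are the equations of Ref. [1], without a mode cutoff.

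### 2.2 Fixed point form

Equations (1)-(4) define a map $\mathcal T(r)=\tilde n/N$. A *solution* is a fixed point of $\mathcal T$ with a stable condensate and $\nu_1,\nu_2>0$. We work in $L^1\cap L^\infty$ and write
$$\|r\|=\|r\|_1+\|r\|_\infty,\qquad \ell=(1+T)\log(3+T),\qquad N_i^T=\frac{\pi^2T^2}{6\,\omega_{ix}\omega_{iy}}. \tag{5}$$
Norms are summed over components, and $N_i^T$ is the leading thermal population of the ideal gas. The constants $C,c>0$ are independent of $N$, $T$ and $r$. The symbol $\delta$ denotes the difference between primed and unprimed quantities.

## 3. Details of the method

The lemmas and the proposition of this section are proved in the Appendix.

### 3.1 The gap above the condensate

The atom numbers control only the integral of $V_i$. This is enough for a uniform gap.

**Lemma 1.** *Let $h$ be $h_1$ or $h_2$, and let $V\ge-1$ be bounded with $\|V\|_1\le M$. Let $(\mu,\varphi)$ be the normalised ground state of $h+V$. There are $C$ and $\Delta\in(0,1]$, depending only on $h$ and $M$, such that the second eigenvalue is at least $\mu+\Delta$, and*
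$$|\mu|+\|\varphi\|_\infty\le C,\qquad \|(h+V+1+t)^{-1}\|_{2\to\infty}\le Ct^{-1/2}\quad(t>0). \tag{6}$$

### 3.2 Non-condensate density as a contour integral

Let $\Gamma$ consist of the rays $E_0+te^{\pm i\pi/4}$, $t\ge0$, traversed upwards. Put
$$G(z)=(\mathcal M-z\tau)^{-1},\qquad G_0(z)=(A-z)^{-1}\oplus(A+z)^{-1}.$$
A solution of (2) is *admissible*, with constants $M,E_0,C_0$, if both $V_i$ satisfy the hypotheses of Lemma 1, $0<E_0\le\Delta/2$, and $\|G(z)\|_{2\to2}\le C_0$ on $\Gamma$. We then define
$$n_\Gamma=\operatorname{diag}f(A)Q+\frac1{2\pi i}\int_\Gamma\operatorname{diag}\Big\{[G_0\mathcal KG\mathcal KG_0]_{vv}-f(z)\big([G_0\mathcal KG]_{uu}+[G_0\mathcal KG]_{vv}\big)\Big\}dz. \tag{7}$$
Here diag takes the $(i,i)$ species blocks at coincident points, and $f(A)Q$ omits the kernel of $A$. The contour passes to the right of the Goldstone modes, so these need not be counted or removed.

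**Proposition 2.** *For admissible condensates the following hold at all $T\ge0$.*

*(a) The density satisfies*
$$\|n_\Gamma\|_\infty\le C\ell,\qquad \Big|\int n_{\Gamma,i}-N_i^T\Big|\le C\ell,\qquad \|n_{\Gamma,i}\|_1\le N_i^T+C\ell. \tag{8}$$
*The first term of (7) alone satisfies these bounds with $\ell$ replaced by $T\log(3+T)$.*

*(b) Put $\hat K_{ij}=g_{ij}\nu_j\varphi_i\varphi_j$. For two admissible condensates with $|\delta\mu_i|\le E_0/2$,*
$$\|\delta n_\Gamma\|\le C\ell\,\big(\|\delta V\|+\|\delta\hat K\|\big). \tag{9}$$

*(c) If the condensate is stable, $n_\Gamma$ is the sum (4) over the modes with $E_j>E_0$. For $E_c\ge1$, at most $CE_c^2$ of these have $E_j\le E_c$. The rest contribute, in the norm $\|\cdot\|$, at most*
$$\varepsilon(E_c)=C\left[E_c^{-1}+(1+T)^2e^{-E_c/2T}\right]. \tag{10}$$

### 3.3 Response of the condensate

For miscible couplings we use the set $\mathcal D=\{r:\ r_i\ge0,\ \int r_i\le1\}$, which contains every solution.

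**Lemma 3.** *For miscible couplings and $r\in\mathcal D$, Eq. (2) has exactly one solution. It is stable and admissible with fixed constants, and it has no mode in $(0,E_0]$. Moreover*
$$\|\delta V\|+\|\delta\hat K\|\le C\|\delta r\|. \tag{11}$$
*The constants depend only on $h_1,h_2$ and an upper bound for the $g_{ij}$.*

For other couplings, Eq. (2) can have several solutions. We then fix $g$ and a reference state $\psi^0$, which solves (2) with $W=0$ and prescribed fractions $\nu_i^0>0$. We assume one of the following.

- **(H1)** $B_\perp>0$ at $\psi^0$.
- **(H2)** The traps are isotropic, and $\psi^0$ is even in $y$ but not radial. At $\psi^0$, $B_\perp\ge0$ and its kernel is spanned by $\chi=\partial_\theta\psi^0$, where $\theta$ is the polar angle.

The operator $B_\perp$ is proportional to the Hessian of the Gross-Pitaevskii energy at fixed atom numbers. Thus $\psi^0$ is a nondegenerate local minimum, in case (H2) up to rotation. Hypothesis (H1) is the one relevant to shell structures and to anisotropic traps, and (H2) describes the side-by-side states of Refs. [1,13]. Non-radial minima are known to occur [17], but we do not verify nondegeneracy for particular parameters.

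In both cases we take $N_i=N\nu_i^0+N_i^T$ and allow every temperature for which $N_1+N_2\le N$. In particular $T\le C\sqrt N$. We put
$$d(r)=\|r\|_\infty+|\nu(r)-\nu^0|,\qquad \mathcal D_0=\{r:\ d(r)\le d_0,\ \|r\|_1\le2\},$$
where $d_0$ is a small constant. Elements of $\mathcal D_0$ may change sign. Under (H2), they and their condensates are required to be even in $y$.

**Lemma 4.** *For small $d_0$ and $r\in\mathcal D_0$, Eq. (2) has exactly one solution near $\psi^0$. It is admissible with fixed constants and satisfies (11).*

*Under (H1) it is stable and has no mode in $(0,E_0]$.*

*Under (H2), the problem $B\hat q=\lambda A^{-1}\hat q$ on functions odd in $y$ has a simple lowest eigenvalue with $|\lambda|<E_0^2$. All other non-gauge modes have energy above $E_0$, and the condensate is stable exactly when $\lambda>0$. Put $\hat p=A^{-1}\hat q$ and normalise by $\langle\hat p,\hat q\rangle=1$. Then $\lambda$ and $\hat p,\hat q\in L^2\cap L^\infty$ are analytic in $(W,\nu)\in L^\infty\times\mathbb R^2$. At the reference state, $\lambda=0$ and $\hat q=\chi/\sqrt I$, where $I=\langle\chi,A^{-1}\chi\rangle$. The derivative of $\lambda$ there is*
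$$\mathcal L(r)=\frac1{2I}\sum_i\int W_i\,\partial_\theta^2\rho_i,\qquad \rho_i=(\psi_i^0)^2, \tag{12}$$
*with $W$ given by (1).*

A solution "in $\mathcal D_0$" always refers to this condensate branch.

The sets $\mathcal D$ and $\mathcal D_0$ are closed and convex. Subdividing a segment removes the restriction on $\delta\mu$ in (9). Hence, on either set,
$$\|n_\Gamma(r')-n_\Gamma(r)\|\le C\ell\,\|r'-r\|. \tag{13}$$

### 3.4 The rotational mode

Under (H2), suppose $\lambda=E^2>0$. The lowest mode has $q=\hat q/\sqrt E$ and $p=\sqrt E\,\hat p$. Its term in (4) is $\frac14(p^2+q^2)\coth(E/2T)-\frac12pq$. Therefore
$$\mathcal T(r)=b(r)+\sigma\big(\sqrt{\lambda(r)}\,\big)\,a(r), \tag{14}$$
where
$$\sigma(E)=\frac{\coth(E/2T)}{4NE},\qquad a=\hat q^2+\lambda\hat p^2,\qquad b=\frac{n_\Gamma-\frac12\hat p\hat q}{N}.$$
Products are taken species by species, and $\coth=1$ at $T=0$. The functions $a$ and $b$ are defined on all of $\mathcal D_0$. Only the scalar $\sigma$ is singular at $\lambda=0$.

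## 4. Description of the iterations

**Iteration I** is used for miscible couplings and under (H1). It is
$$r^{(k+1)}=\mathcal C\,\mathcal T(r^{(k)}). \tag{15}$$
For miscible couplings, $\mathcal C(r)_i=r_i/\max\{1,\int r_i\}$, which keeps the iterates in $\mathcal D$. Under (H1), $\mathcal C$ is the identity. There one may start from $r^{\rm id}$, the first term of (7) for $V=0$ divided by $N$.

**Iteration II** is used under (H2). Given $r$, one diagonalisation yields $\lambda$, $a$ and $b$. We then solve a scalar equation for $E>0$ and update:
$$E^2=\lambda(r)+\mathcal L\big(b+\sigma(E)a-r\big),\qquad \mathcal R(r)=b+\sigma(E)a. \tag{16}$$
The rotational mode is thus populated at the energy predicted for it in the new density. If $\mathcal R(r)=r$, then $\lambda(r)=E^2>0$, and $r$ is a solution by (14). Conversely, every solution in $\mathcal D_0$ satisfies (16) with $E^2=\lambda(r)$ and $\mathcal R(r)=r$.

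## 5. Results

### 5.1 Miscible couplings

**Theorem 1.** *Let the couplings be miscible. There are constants $C,N_*$, depending only on $h_1,h_2$ and an upper bound for the $g_{ij}$, with the following properties.*

*(a) For any $N_1,N_2>0$, a solution exists whenever $N_i>N_i^T+CT\log(3+T)$ for both species. In particular one exists at $T=0$. Every solution has $|N\nu_i-(N_i-N_i^T)|\le C\ell$.*

*(b) Let $\kappa=C\ell/N<1$. From every start in $\mathcal D$, Iteration I converges to the same limit $r^*$, and*
$$\|r^{(k)}-r^*\|\le\kappa^k\|r^{(0)}-r^*\|.$$
*If both $\nu_i(r^*)$ are positive, $r^*$ is the only solution. Otherwise there is none.*

*(c) For $N\ge N_*$ there is at most one solution at any temperature. Whenever it exists, $\kappa=O(N^{-1/2}\log N)$.*

*Proof.* By Lemma 3 and Proposition 2(c), $\mathcal T=n_\Gamma/N\ge0$ on $\mathcal D$. So $\mathcal{CT}$ maps $\mathcal D$ into itself. A fixed point with both $\nu_i>0$ has $\int r_i<1$, so $\mathcal C$ is inactive there. The solutions are therefore exactly these fixed points.

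(b) On nonnegative densities with $\|r\|_\infty\le1$, the map $\mathcal C$ has Lipschitz constant at most $3$. By (8) this applies to the image of $\mathcal T$ when $C\ell<N$. Equation (13) then makes $\mathcal{CT}$ a contraction with ratio $C\ell/N$, and Banach's theorem applies.

(a) The estimate of $N\nu_i$ follows from (8). For existence, consider the invariant closed convex set $\mathcal D'=\{r\in\mathcal D:\|r\|_\infty\le C\ell/N\}$. By (10), $\mathcal T$ is on $\mathcal D'$ a uniform limit of sums over boundedly many modes with $E_j\le E_c$.

Equation (8) at $T=0$ bounds $\|v_j\|_2$, and hence $\|u_j\|_2$. By (3), these modes are bounded in the graph norm of $h_i$. The domain of $h_i$ embeds compactly in $L^2\cap L^\infty$, so their squares lie in a compact subset of $L^1\cap L^\infty$. Thus $\mathcal{CT}(\mathcal D')$ is relatively compact, and Schauder's theorem gives a fixed point.

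Suppose it has $\nu_i=0$. Then $\int\tilde n_i\ge N_i$. But row $i$ of $K$ vanishes, so $\tilde n_i$ reduces to the first term of (7). Its integral is at most $N_i^T+CT\log(3+T)<N_i$, a contradiction.

(c) By (a), a solution requires $N_i^T\le N+C\ell$, so $T\le C\sqrt N$ for large $N$. Now apply (b). ∎

### 5.2 Nondegenerate phase separation

**Theorem 2.** *Assume (H1). For small $d_0$ and large $N$, the set $\mathcal D_0$ contains exactly one solution, and it has $\|\tilde n\|_\infty\le C\ell$. Iteration I converges to it from every point of $\mathcal D_0$, with ratio $\kappa=C\ell/N=O(N^{-1/2}\log N)$.*

*Proof.* Here $\mathcal T=n_\Gamma/N$, by Lemma 4 and Proposition 2(c). Equation (8) and the choice of $N_i$ give $d(\mathcal Tr)\le C\ell/N$ and $\|\mathcal Tr\|_1\le1+C\ell/N$. The same bounds hold for $r^{\rm id}$. So $\mathcal D_0$ is nonempty and invariant for large $N$, and (13) gives the contraction. ∎

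### 5.3 Side-by-side states

Under (H2), define $\gamma=\mathcal L(\chi^2/I)$. An integration by parts in $\theta$ gives
$$\gamma=\frac1{I^2}\int\Big[\frac43\sum_ig_{ii}\chi_i^4+\frac{g_{12}}2\big(\chi_1^2\,\partial_\theta^2\rho_2+\chi_2^2\,\partial_\theta^2\rho_1\big)\Big]. \tag{17}$$
This number depends only on the reference state. For $\gamma\ne0$, let $E_*>0$ and $s_*$ be given by
$$E_*^3\tanh\frac{E_*}{2T}=\frac{|\gamma|}{4N},\qquad s_*=\sigma(E_*)=\frac{E_*^2}{|\gamma|}. \tag{18}$$

**Theorem 3.** *Assume (H2), and let $d_0$ be small and $N$ large.*

*(a) If $\gamma>0$, then $\mathcal D_0$ contains exactly one solution, and Iteration II converges to it from every point of $\mathcal D_0$. From the start $r^{\rm id}+s_*\chi^2/I$, every iterate is stable and the convergence ratio is $\kappa=Cs_*=O(N^{-1/4})$. The lowest mode and the density of the solution satisfy*
$$E=E_*\left[1+O(N^{-1/4}\log N)\right],\qquad \Big\|\tilde n-Ns_*\frac{\chi^2}{I}\Big\|_\infty\le C\ell. \tag{19}$$

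*(b) If $\gamma<0$, then $\mathcal D_0$ contains no solution.*

*Proof.* Since $\coth t$ is comparable to $1+1/t$, Eq. (18) shows that $s_*$ is comparable to $N^{-2/3}+(T/N)^{1/2}$. Treating $T\le1$ and $1\le T\le C\sqrt N$ separately, we obtain
$$s_*\le CN^{-1/4},\qquad \frac{\ell}{Ns_*}\le CN^{-1/4}\log N,\qquad Ns_*^2\le C\ell. \tag{20}$$

Put $\gamma(r)=\mathcal L(a(r))$ and $\eta(r)=\lambda(r)-\mathcal L(r)+\mathcal L(b(r))$. When two points are compared, let $d$ be the larger of their values $d(r)$. Lemma 4, (8) and (13) give
$$|\gamma(r)-\gamma|\le Cd,\qquad |\eta|\le C(d^2+\ell/N),\qquad |\delta\eta|\le C(d+\ell/N)\|\delta r\|.$$
They also show that $a(r)$ and $\gamma(r)$ are Lipschitz with constant $C$, and $b$ with constant $C\ell/N$. Finally, $d(b+sa)\le C(s+\ell/N)$ for small $s>0$.

(a) The function $\sigma$ decreases from $\infty$ to $0$. Write $s=\sigma(E)$ and $E^2=\Lambda(s)$, so that $\Lambda$ is decreasing. The scalar equation in (16) becomes
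$$\gamma(r)s-\Lambda(s)=-\eta(r).$$
For small $d_0$, the left side increases from $-\infty$ to $\infty$ with slope at least $\gamma/2$. The root is therefore unique. Comparing with $\gamma s_*-\Lambda(s_*)=0$, and with the same equation at $r'$, gives
$$|s-s_*|\le C(d^2+ds_*+\ell/N),\qquad |\delta s|\le C(d+s_*)\|\delta r\|. \tag{21}$$
Consequently
$$d(\mathcal Rr)\le C_1(s_*+d^2),\qquad \|\mathcal Rr\|_1\le1+C(s_*+d^2),\qquad \|\delta\mathcal R\|\le C(d+s_*)\|\delta r\|.$$
For small $d_0$ and large $N$, $\mathcal R$ is thus a contraction of $\mathcal D_0$ into itself. By Section 4, its fixed point is the only solution.

Enlarge $C_1$ so that the stated start lies in the subset $d\le2C_1s_*$. This subset is invariant for large $N$, and on it the ratio is $Cs_*$. For the start, and for every image of a point of this subset, (21) gives
$$\lambda=\mathcal L(r)+O(s_*^2)=\gamma s_*+O(\ell/N+s_*^2).$$
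By (20) this is positive. At the fixed point it gives the first part of (19). The second part follows from $\tilde n=Nb+Nsa$, (20) and (21).

(b) A solution has $r=b+sa$ with $s=\sigma(\sqrt\lambda)$. Since $\|a\|_\infty\ge c$, we have $s\le Cd_0$, and so $d\le C(s+\ell/N)$. For small $d_0$,
$$0<\lambda=\mathcal L(r)+O(d^2)\le-\tfrac12|\gamma|s+C\ell/N.$$
Hence both $s$ and $\lambda$ are at most $C\ell/N$. By (20), $\lambda<E_*^2$ for large $N$, which forces $s>s_*$. This contradicts $s\le C\ell/N$. ∎

For $\gamma>0$, the two limits of (18) are as follows.

| Temperature | $E_*$ | $Ns_*$ |
|---|---|---|
| $T\ll N^{-1/3}$ | $(\gamma/4N)^{1/3}$ | $(N/16\gamma)^{1/3}$ |
| $T\gg N^{-1/3}$ | $(\gamma T/2N)^{1/4}$ | $(NT/2\gamma)^{1/2}$ |

In both limits $Ns_*\gg\ell$. The rotational mode therefore supplies the leading term of the peak non-condensate density, and a calculation that discards it as a Goldstone mode misses this term. The gap is a feature of the Popov approximation, in which the frozen cloud acts as an anisotropic potential. It is not a prediction for the many-body system.

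### 5.4 Number of steps and of modes

Start Iteration I from $r=0$ for miscible couplings or from $r^{\rm id}$ under (H1), and start Iteration II as in Theorem 3. The initial error in $\tilde n$ is then at most $CN$. For fixed $n$ and large $N$, the error falls below $N^{-n}$ after $2n+3$ steps of Iteration I, or $4n+5$ steps of Iteration II.

Suppose only modes with $E_j\le E_c$ are kept, where $\varepsilon(E_c)\le1$. Each step then changes by at most $C\varepsilon(E_c)/N$. Since $\ell\ge1$, the invariant sets above remain invariant. Summing a geometric series gives, for large $N$,
$$\|\tilde n^{(k)}-\tilde n^*\|\le\kappa^k\|\tilde n^{(0)}-\tilde n^*\|+C\varepsilon(E_c).$$

We compare with SUR applied to the density, $r\mapsto(1-S)r+S\,\mathcal T(r)$ with $0<S\le1$. In the settings of Theorems 1 and 2, the triangle inequality shows that each step retains at least the fraction $1-S-S\kappa$ of the error. At the value $S=0.1$ of Ref. [1], a polynomially small error thus takes of order $\log N$ steps.

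In the setting of Theorem 3(a), differentiation gives $d\sigma/d(E^2)=-\alpha\sigma/E^2$, where
$$\alpha=\frac12\Big(1+\frac{E/T}{\sinh(E/T)}\Big)\in\Big[\frac12,1\Big).$$
At the solution, $\sigma/E^2=1/\gamma+o(1)$ as $N\to\infty$. Equation (14) therefore yields, for $r$ sufficiently close to $r^*$,
$$\mathcal T(r)-r^*=-\alpha\,\Pi(r-r^*)+o(1)\|r-r^*\|,\qquad \Pi r=\frac{\mathcal L(r)}{\gamma}\frac{\chi^2}{I}.$$
The operator $\Pi$ is a projection. Up to $o(1)$, SUR multiplies errors in its range by $1-S(1+\alpha)$, and errors in its kernel by $1-S$. For every $S$, the larger modulus is at least $\alpha/(2+\alpha)\ge1/5$. Without relaxation it is $\alpha$, which tends to $1$ for $T\gg E_*$. Iteration II removes this limitation at the cost of one scalar equation.

## References

[1] A. Roy, S. Pal, S. Gautam, D. Angom, P. Muruganandam, *FACt: FORTRAN toolbox for calculating fluctuations in atomic condensates*, arXiv:1806.01244.

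[2] A. Griffin, Phys. Rev. B 53, 9341 (1996).

[3] D. A. W. Hutchinson, E. Zaremba, A. Griffin, Phys. Rev. Lett. 78, 1842 (1997).

[4] C. Gies, B. P. van Zyl, S. A. Morgan, D. A. W. Hutchinson, Phys. Rev. A 69, 023616 (2004).

[5] A. Roy, S. Gautam, D. Angom, Phys. Rev. A 89, 013617 (2014).

[6] T. Simula, S. Virtanen, M. Salomaa, Comput. Phys. Commun. 142, 396 (2001).

[7] G. Sadaka, V. Kalt, I. Danaila, F. Hecht, arXiv:2303.05350.

[8] M. Xie, Y. Zhang, arXiv:2506.12688.

[9] Y. Li, Z. Li, M. Xie, Y. Zhang, arXiv:2506.08308.

[10] Sunilkumar V, Rajat, S. Gautam, A. Roy, arXiv:2609.11779.

[11] A. Deuchert, R. Seiringer, J. Funct. Anal. 281, 109096 (2021).

[12] M. Napiórkowski, R. Reuvers, J. P. Solovej, Arch. Ration. Mech. Anal. 229, 1037 (2018).

[13] C. Ticknor, arXiv:1304.7036.

[14] A. Levitt, arXiv:1810.03342.

[15] T. Isoshima, K. Machida, arXiv:cond-mat/9807250.

[16] S. M. M. Virtanen, T. P. Simula, M. M. Salomaa, arXiv:cond-mat/0102035.

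[17] J. Royo-Letelier, arXiv:1202.1079.

[18] W. Bao, Y. Cai, East Asian J. Appl. Math. 1, 49 (2011).

## Appendix

### A.1 Proof of Lemma 1

Put $H=h+V$. The oscillator ground state, used as a trial function, gives $-1\le\mu\le C$. The Feynman-Kac formula gives
$$0\le e^{-tH}(\mathbf x,\mathbf x')\le e^te^{-th}(\mathbf x,\mathbf x')\le Ce^t/t. \tag{A1}$$
Hence $\|e^{-t(H+1)}\|_{2\to\infty}\le Ct^{-1/2}$, and a Laplace transform gives the resolvent bound in (6). By (A1) and the Mehler formula, every normalised eigenfunction with eigenvalue at most $\mu+1$ is bounded by $Ce^{-c|\mathbf x|^2}$.

Suppose the second eigenvalue is $\mu+\Delta'$ with $\Delta'\le1$, and let $\varphi'$ be a real normalised eigenfunction for it. The function $\xi=\varphi\cos t+\varphi'\sin t$ passes from $\varphi$ to $-\varphi$ as $t$ varies. For some $t$, its positive and negative parts $\xi_\pm$ therefore both have squared norm $1/2$. By the Gaussian bound, both have integral at least $c$ over a fixed disc. So $Z=\langle\xi_+,e^{-h}\xi_-\rangle\ge c$.

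Jensen's inequality in the Feynman-Kac formula gives
$$\langle\xi_+,e^{-H}\xi_-\rangle\ge Z\exp\Big(-\frac1Z\int_0^1\langle e^{-sh}\xi_+,Ve^{-(1-s)h}\xi_-\rangle\,ds\Big)\ge Ze^{-CM/Z}\ge c.$$
Therefore
$$e^{-\mu}\ge\langle|\xi|,e^{-H}|\xi|\rangle=\langle\xi,e^{-H}\xi\rangle+4\langle\xi_+,e^{-H}\xi_-\rangle\ge e^{-\mu-\Delta'}+4c.$$
Since $\mu\ge-1$, this bounds $\Delta'$ from below. ∎

### A.2 Proof of Proposition 2

*The first term.* Using (A1) for $t\le1$ and the gap for $t\ge1$,
$$\|\operatorname{diag}e^{-tA}Q\|_\infty\le Ct^{-1}e^{-\Delta t/2},\qquad \operatorname{Tr}e^{-tA}Q\le Ct^{-2}e^{-\Delta t/2}. \tag{A2}$$
Convexity of the trace gives $\operatorname{Tr}e^{-t(h+V)}\ge\operatorname{Tr}e^{-th}-t\operatorname{Tr}(Ve^{-th})\ge\operatorname{Tr}e^{-th}-CM$. Together with (A1), this yields
$$\operatorname{Tr}e^{-tA_i}Q=\frac1{\omega_{ix}\omega_{iy}t^2}+O(1/t)\qquad(t\le1).$$
Now sum $f(A)Q=\sum_{n\ge1}e^{-nA/T}Q$. The sum $\sum_n(T/n)e^{-cn/T}$ is at most $CT\log(3+T)$, and this proves the last sentence of (a).

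*Products of resolvents.* Call a family $Y(z)$ on $\Gamma$ regular if
$$\|Y\|_{2\to2}\le C|z|^{-1},\qquad \|Y\|_{2\to\infty}+\|Y\|_{1\to2}\le C|z|^{-1/2}.$$
The family $G_0$ is regular, by the gap, the spectral theorem and (6). So is $G$, because $G=G_0-G_0\mathcal KG=G_0-G\mathcal KG_0$.

For regular $Y_l$, matrix multiplication operators $\beta_l$, and any index $k$,
$$\|\operatorname{diag}(Y_0\beta_1Y_1\cdots\beta_nY_n)\|\le C|z|^{-n}\|\beta_k\|\prod_{l\ne k}\|\beta_l\|_\infty. \tag{A3}$$
For the supremum norm, use the $2\to\infty$ and $1\to2$ norms of the two outer factors. For the integral, bound the trace norm. To do so, split $\beta_k$ into two square roots, and use that $|\beta_k|^{1/2}Y$ and $Y|\beta_k|^{1/2}$ have Hilbert-Schmidt norms at most $C\|\beta_k\|_1^{1/2}|z|^{-1/2}$.

On $\Gamma$ we have $|z|\ge E_0$ and $|f(z)|\le f(\operatorname{Re}z)\le\sqrt2\,T/|z|$. Also $\|K\|\le C$, by (6). So (A3) bounds the integral in (7) by $C(1+T)$, which completes (a).

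*Differences.* The matrix $K$ is not Lipschitz in $\nu$ at $\nu_i=0$, so we first replace it by $\hat K$. Write $K=DkD$, where $D=\sqrt{\nu_1}\oplus\sqrt{\nu_2}$ and $k_{ij}=g_{ij}\varphi_i\varphi_j$. Let $\mathsf k$ be formed from $k$ as $\mathcal K$ is from $K$. Conjugation by $D$ commutes with $G_0$ and leaves species-diagonal blocks unchanged. It turns $K$ into $\hat K=kD^2$, and $G$ into
$$\hat G=G_0-G_0(\mathsf k-\mathsf kDGD\mathsf k)D^2G_0.$$
This family is regular uniformly in $\nu$. By continuity, the replacement is also valid when some $\nu_i=0$.

Now use the resolvent identity $\delta\hat G=-\hat G'(\delta V-\delta\mu+\delta\hat{\mathcal K})\hat G$, and its analogue for $G_0$. Note that $|\delta\mu_i|\le\|\delta V_i\|_\infty$. Each resulting product contains a factor $\hat{\mathcal K}$, $\hat{\mathcal K}'$ or $\delta\hat{\mathcal K}$, which we take as $\beta_k$ in (A3). The integral in (7) therefore changes by at most $C(1+T)(\|\delta V\|+\|\delta\hat K\|)$.

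For the first term, pass from $A$ to $A-\delta\mu$, and then to $A'$. The first change is $\sum_n(e^{t\delta\mu}-1)e^{-tA}Q$ with $t=n/T$. Since $|\delta\mu_i|\le\Delta/4$, (A2) bounds its diagonal by
$$C|\delta\mu|\sum_n(T/n)e^{-\Delta n/4T}\le C\ell\,|\delta\mu|.$$
The contour $\Gamma$ still separates the lowest eigenvalue of each $A_i-\delta\mu_i$ from the others, at distance at least $c$. So the second change is
$$-\frac1{2\pi i}\int_\Gamma f(z)(A'-z)^{-1}\,\delta V\,(A-\delta\mu-z)^{-1}dz.$$
By (A3), its diagonal has norm at most $CT\|\delta V\|$. This proves (b).

*The mode sum.* In the variables $(p,q)$, the equation $(\mathcal M-z\tau)w=y$ reads $Ap-zq=y_1$ and $Bq-zp=y_2$. Its $P$ components give $Pq=-Py_1/z$ and $Pp=(2PKq-Py_2)/z$. Eliminating these,
$$G=JG_\perp J^{\mathsf T}+R,\qquad J(z)(p,q)=\Big(p+\frac2zPKq,\ q\Big). \tag{A4}$$
Here $G_\perp=(\mathcal M_\perp-z\tau)^{-1}$, and $\mathcal M_\perp$ is the compression of $\mathcal M$ by $Q$. The remainder $R$ is a combination of $z^{-1}$ and $z^{-2}$ with bounded finite-rank coefficients.

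For a stable condensate, $\mathcal M_\perp\cong A_\perp\oplus B_\perp$ is positive definite. Then $\Sigma=\mathcal M_\perp^{-1/2}\tau\mathcal M_\perp^{-1/2}$ is compact and self-adjoint, and
$$G_\perp=\mathcal M_\perp^{-1/2}(1-z\Sigma)^{-1}\mathcal M_\perp^{-1/2}. \tag{A5}$$
The positive eigenvalues of $\Sigma$ are the $1/E_j$. They contribute terms $w_j^\perp(w_j^\perp)^{\mathsf T}/(E_j-z)$, where $J(E_j)w_j^\perp=w_j$ is the normalised mode of (3). The negative eigenvalues give poles on the negative axis.

The partial sums of this expansion converge strongly and are bounded on $\Gamma$. Let $F$ be analytic and $O(|z|^{-2})$ on $\Gamma$ and to its right. Termwise integration gives
$$\frac1{2\pi i}\int_\Gamma F(z)G(z)\,dz=\sum_{E_j>E_0}F(E_j)\,w_jw_j^{\mathsf T}.$$
Taking $F=f$ and $G=G_0-G_0\mathcal KG$ produces the thermal terms of (7).

For the remaining term, use $G=G_0-G_0\mathcal KG_0+G_0\mathcal KG\mathcal KG_0$. The $vv$ blocks of the first two terms are analytic for $\operatorname{Re}z>0$ and integrate to zero. Let $F$ now be bounded and analytic, and nonnegative on the positive axis. Apply the identity to $F(z)(1+z/n)^{-2}$ and let $n\to\infty$. Monotone convergence and (A3) give
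$$\sum_{E_j>E_0}F(E_j)v_j^2=\frac1{2\pi i}\int_\Gamma F(z)\operatorname{diag}[G_0\mathcal KG\mathcal KG_0]_{vv}\,dz. \tag{A6}$$
The choice $F=1$ identifies $n_\Gamma$ with the mode sum.

*The tails.* Take $F(z)=4z^2/(z+E_c)^2$ in (A6). It is at least $1$ on $[E_c,\infty)$, and $|F|\le4\min\{1,|z|^2/E_c^2\}$ on $\Gamma$. By (A3), $\|\sum_{E_j>E_c}v_j^2\|\le C/E_c$.

Indicating the temperature by a subscript, we have $f_T(E)\le e^{-E_c/2T}f_{2T}(E)$ for $E\ge E_c$. So (8) at temperature $2T$ bounds the thermal tail as in (10). Finally, at temperature $E_c$ each mode with $E_j\le E_c$ contributes at least $1/(e-1)$ to $\|n_\Gamma\|_1$. By (8), there are at most $CE_c^2$ such modes. ∎

### A.3 Proof of Lemma 3

If both $\nu_i>0$, minimising the Gross-Pitaevskii energy gives a positive solution of (2); compare Ref. [18]. A species with $\nu_i=0$ does not act on the other, and its $\varphi_i$ is the ground state of a linear operator. Every solution has $V_i\ge0$ and $\|V_i\|_1\le C$, so Lemma 1 applies.

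Compare two solutions, and put $\epsilon=\|\delta W\|_\infty+|\delta\nu|\le C\|\delta r\|$. The gap and the positivity of $\varphi_i,\varphi_i'$ give
$$\Delta\|\delta\varphi_i\|_2^2\le\langle\varphi_i',A_i\varphi_i'\rangle+\langle\varphi_i,A_i'\varphi_i\rangle=-\int\delta V_i\,\delta(\varphi_i^2), \tag{A7}$$
where
$$\delta V_i=\delta W_i+\sum_jg_{ij}\,\delta\nu_j\,\varphi_j'^2+\sum_jg_{ij}\nu_j\,\delta(\varphi_j^2).$$
Multiply (A7) by $\nu_i$ and sum over $i$. The last term of $\delta V_i$ makes a nonpositive contribution, because $g$ is positive semidefinite. Hence
$$\sum_i\nu_i\|\delta\varphi_i\|_2^2\le C\epsilon\sum_i\nu_i\|\delta\varphi_i\|_2,$$
and so $\nu_j\|\delta\varphi_j\|_2\le C\epsilon$. Inserting this in (A7) gives $\|\delta\varphi_i\|_2\le C\epsilon$. In particular the solution is unique.

The variational principle now gives $|\delta\mu_i|\le C\epsilon$. Moreover,
$$(h_i+V_i+2)\,\delta\varphi_i=(\mu_i+2)\,\delta\varphi_i+(\delta\mu_i-\delta V_i)\varphi_i'.$$
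By (6), $\|\delta\varphi_i\|_\infty\le C\epsilon$, and (11) follows.

Since $K\ge0$, we have $\mathcal M_\perp\ge\Delta$ and $\|\Sigma\|\le1/\Delta$. So the condensate is stable and all $E_j\ge\Delta$. Take $E_0=\Delta/2$. Then $|1-zs|\ge1/(2\sqrt2)$ for $z\in\Gamma$ and real $|s|\le1/\Delta$. Equations (A5) and (A4) bound $G$ on $\Gamma$. ∎

### A.4 Proof of Lemma 4

The domain of $h_i$ embeds in $L^2\cap L^\infty$. Equation (2), with its normalisations, is thus a polynomial equation for $(\varphi,\mu)$ with parameters $(W,\nu)\in L^\infty\times\mathbb R^2$. Its linearisation at $\psi^0$ is invertible exactly when $B_\perp$ is. This holds under (H1). Under (H2) it holds on even functions, since $\chi$ is odd.

The implicit function theorem gives a locally unique analytic branch, and hence (11). Along this branch, $V$, $\mu$ and $K$ differ from their reference values by $O(d)$ in the supremum norm. So zero remains the lowest eigenvalue of $A_i$, and $\varphi_i>0$. The hypotheses of Lemma 1 hold for small $d_0$.

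Under (H1), and on even functions under (H2), we have $\mathcal M_\perp\ge c$ uniformly. For small $E_0$, Eqs. (A4) and (A5) bound $G$ as in Section A.3.

On odd functions, $Q=1$ and $A\ge\Delta$. There $\mathcal M-z\tau$ is invertible exactly when $B-z^2A^{-1}$ is. At the reference state, the problem $Bq=\lambda A^{-1}q$ has discrete nonnegative eigenvalues, and zero is simple. Choose $E_0$ so that the next eigenvalue exceeds $4E_0^2$. Then $G$ is bounded on compact parts of $\Gamma$ by continuity, and for large $|z|$ by the Neumann series around $G_0$. The bound persists under perturbations of size $O(d_0)$.

The implicit function theorem, applied to the simple eigenvalue, gives the analytic dependence of $\lambda,\hat q,\hat p$. The min-max principle keeps the other eigenvalues above $E_0^2$. It also shows that $B>0$ on odd functions exactly when $\lambda>0$.

It remains to find the derivative of $\lambda$, which equals $\langle\chi,\dot B\chi\rangle/I$. Let $\mathcal F(\psi)_i=\psi_i\sum_jg_{ij}\psi_j^2$, so that $B=h+W-\mu+\mathcal F'(\psi)$. The map $\mathcal F$ is a gradient, so the form $\langle\cdot,\mathcal F''(\cdot,\cdot)\rangle$ is symmetric in all three arguments.

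The state $\psi^0$ is smooth and decays rapidly with its derivatives. Differentiating its equation twice in $\theta$ gives $B\,\partial_\theta\chi=-\mathcal F''(\chi,\chi)$. A variation of $(W,\nu)$ gives $B\dot\psi=(\dot\mu-W)\psi^0$. Therefore
$$\begin{aligned}\langle\chi,\dot B\chi\rangle&=\sum_i\int(W_i-\dot\mu_i)\chi_i^2-\langle B\dot\psi,\partial_\theta\chi\rangle\\&=\sum_i\int(W_i-\dot\mu_i)\big(\chi_i^2+\psi_i^0\,\partial_\theta\chi_i\big)=\frac12\sum_i\int W_i\,\partial_\theta^2\rho_i.\end{aligned}$$
The constants $\dot\mu_i$ drop out because $\int\partial_\theta^2\rho_i=0$, and so the variation of $\nu$ does not contribute. This is (12). ∎
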